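# Toda lattices with indefinite metric: Rigidity of the iso-spectral manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodama and Ye compactified the iso-spectral set of the $N$-particle indefinite Toda lattices to a closed manifold $M_N$. They showed that for $N>2$ it is a nonorientable small cover with an action of $(\mathbb Z_2)^{N-1}\rtimes S_N$. We determine all symmetries of $M_N$. For $N\ge4$, every self homotopy equivalence is homotopic to exactly one element of $((\mathbb Z_2)^{N-1}\rtimes S_N)\times\mathbb Z_2$, and every compact Lie group acting effectively embeds in this group. Thus $M_N$ has rigidity of Mostow type, although its fundamental group contains $\mathbb Z^2$. For $N\ge5$ we describe all isomorphisms between the fundamental groups of its finite covers. We deduce that its homotopy type determines its small cover structure, and that the corresponding symmetry group of Tomei's manifold is an explicit finite extension of $\mathbb Z^{N(N-1)}$.

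## 1. Introduction

The finite non-periodic Toda lattice and its indefinite versions have the hamiltonians
$$H=\frac12\sum_{k=1}^Ny_k^2+\sum_{k=1}^{N-1}s_ks_{k+1}\exp(x_k-x_{k+1}),\qquad s_k=\pm1. \tag{1.1}$$
In Flaschka's variables, each of these systems is an iso-spectral deformation of a matrix
$$L=\begin{pmatrix}\alpha_1&1&&\\ \beta_1&\alpha_2&\ddots&\\ &\ddots&\ddots&1\\ &&\beta_{N-1}&\alpha_N\end{pmatrix},\qquad \operatorname{sgn}\beta_k=s_ks_{k+1}. \tag{1.2}$$
Throughout, the eigenvalues $\lambda_1,\dots,\lambda_N$ are fixed, real and distinct.

When all $s_k$ are equal, $L$ can be replaced by a symmetric matrix with off-diagonal entries $b_k$, where $b_k^2=\beta_k$. Tomei [T] proved that the symmetric tridiagonal matrices with the given spectrum form a closed orientable aspherical manifold $T_N$ of dimension $N-1$. It carries an action of $(\mathbb Z_2)^{N-1}\times S_N$. Davis [D1] placed these manifolds in the theory of reflection groups.

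For the other signs the solutions blow up. Kodama and Ye [KY] glued the different lattices along their blow-ups and obtained a closed manifold $M_N$. Their main result is that $M_N$ is a small cover in the sense of [DJ], is nonorientable for $N>2$, and has the symmetries $(\mathbb Z_2)^{N-1}\rtimes S_N$. Casian and Kodama [CK1, CK2] identified $M_N$ with a real toric variety and extended the construction to other Lie algebras and gluing rules. The rational cohomology of $M_N$ was found by Henderson [H], and its ring structure by Choi and Yoon [CY].

These works construct symmetries, but do not decide whether there are others. The purpose of this paper is to find all of them. Since $M_N$ and $T_N$ are aspherical, their groups of homotopy classes of self homotopy equivalences are the outer automorphism groups of their fundamental groups. We prove
$$\operatorname{Out}\pi_1(M_N)\cong\big((\mathbb Z_2)^{N-1}\rtimes S_N\big)\times\mathbb Z_2\qquad(N\ge4), \tag{1.3}$$
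$$\operatorname{Out}\pi_1(T_N)\cong\mathbb Z^{N(N-1)}\rtimes\Big(\big((\mathbb Z_2)^{N-1}\times S_N\big)\rtimes\mathbb Z_2\Big)\qquad(N\ge5). \tag{1.4}$$
The last $\mathbb Z_2$ reverses the lattice end to end. So the group of Kodama and Ye has index two in the full symmetry group, even up to homotopy. The bound $N\ge4$ in (1.3) is sharp. For $N\ge5$ we also show that a small cover homotopy equivalent to $M_N$ has the same polytope and the same gluing rule.

The closest earlier results are of two kinds. The first concerns particular families of small covers: hyperbolic ones [GS, BEMPP], and a three-dimensional family containing $T_4$, whose cohomological rigidity Erokhovets [E] proved using its relation to ideal right-angled polyhedra. The second is the theorem of Charney and Davis [CD] on the rigidity of Coxeter groups acting on contractible manifolds. It does not apply to their torsion-free subgroups, in which no reflections are left. We know of no earlier determination of the groups (1.3) and (1.4).

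Our method is to recover from the fundamental group the hypersurfaces $\beta_k=0$, $2\le k\le N-2$, on which the lattice splits into two nontrivial subsystems. We then recover the cells of $M_N$ from the way these hypersurfaces cross in the universal cover. The general plan of acting on a graph of subgroups and finding a rigid subgraph is borrowed from Ivanov [I], Crisp [C], Bestvina, Kleiner and Sageev [BKS], and Kim and Koberda [KK]. The main new step is Proposition 3.1.

Section 2 collects the background on $M_N$, $T_N$ and their common reflection group. Section 3 studies the walls of this group. Section 4 proves (1.3), first for $N=4$ and then in general. Section 5 treats finite covers, Tomei's manifold and small cover structures.

## 2. The iso-spectral manifolds and their reflection group

By [KY], a solution with all $\beta_k\neq0$ is given by nonzero constants $\rho_1,\dots,\rho_N$, defined up to a common factor, through
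$$\beta_k=\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2},\qquad \tau_k=\sum_{|S|=k}\ \prod_{i\in S}\rho_ie^{\lambda_it}\prod_{\substack{i,j\in S\\ i<j}}(\lambda_i-\lambda_j)^2. \tag{2.1}$$
The manifold $M_N$ is the real toric variety obtained by closing up the set of all $((\rho_i:\rho_j))_{i<j}$ in a product of projective lines (see [CK1]).

Each choice of signs of the $\rho_i$, up to a common sign, gives a copy of the permutohedron $P$. The facets of $P$ correspond to the nonempty proper subsets $S$ of $[N]=\{1,\dots,N\}$, which we call *labels*. Two facets meet exactly when their labels are *comparable*, that is, nested. On the facet $S$ one has $\beta_{|S|}=0$, and the upper block of $L$ has the eigenvalues $\lambda_i$, $i\in S$. Crossing this facet changes the signs of the $\rho_i$ with $i\in S$. In $T_N$, crossing the same facet changes the sign of $b_{|S|}$.

Define the right-angled Coxeter group
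$$W=\langle\, r_S\mid r_S^2=1,\ \ r_Sr_T=r_Tr_S\ \text{ for } S\subset T\,\rangle . \tag{2.2}$$
We write $r_i$ and $r_{ij}$ for $r_{\{i\}}$ and $r_{\{i,j\}}$. The group $W$ acts on a contractible $(N-1)$-manifold $\Sigma$, tiled by the *chambers* $wP$, $w\in W$. By [D1, DJ], we have $M_N=\Sigma/\Gamma_N$ and $T_N=\Sigma/\Gamma_T$, where the fundamental groups $\Gamma_N$ and $\Gamma_T$ are the kernels of
$$\mu:r_S\mapsto\sum_{i\in S}e_i\in(\mathbb Z_2)^N/\langle e_1+\dots+e_N\rangle,\qquad \mu_T:r_S\mapsto e_{|S|}\in(\mathbb Z_2)^{N-1}. \tag{2.3}$$

Let $D=S_N\times\langle\iota\rangle$ act on the labels by permutations and by $\iota S=[N]\setminus S$, and put
$$G=W\rtimes D. \tag{2.4}$$
Then $G$ acts on $\Sigma$, the stabilizer of $P$ is $D$, and $\Gamma_N$ and $\Gamma_T$ are normal in $G$. The quotient $G/\Gamma_N$ is the group on the right of (1.3). It acts on $M_N$ by sign changes of the $\rho_i$, by permutations, and by $\iota:\rho_i\mapsto1/\rho_i$.

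**Remark 1.** The reversal $\alpha_k\mapsto\alpha_{N+1-k}$, $\beta_k\mapsto\beta_{N-k}$ sends $\rho_i$ to $\rho_i^{-1}\prod_{j\ne i}(\lambda_i-\lambda_j)^{-2}$. It differs from $\iota$ by positive factors, so the two maps are isotopic.

A *reflection* is a conjugate $h$ in $W$ of some $r_S$. The label $S$ is determined by $h$. We call it the *type* of $h$, and call $|S|$ the *level* of $h$. We identify $h$ with its fixed hypersurface, a *wall*, and write $x\cdot h=xhx^{-1}$ for $x\in G$. The walls of the chamber $wP$ are the $w\cdot r_S$. A label or a wall is *inner* if $2\le|S|\le N-2$.

For a set $X$ of labels, let $W_X=\langle r_S:S\in X\rangle$. Conjugates of such groups are called *parabolic*. We write vcd for virtual cohomological dimension. We use the following standard facts; see [D2], and [R] for the convexity statements.

**(F1)** $W_X\cap W_Y=W_{X\cap Y}$, and every reflection in $W_X$ is conjugate in $W_X$ to some $r_S$ with $S\in X$. Every intersection of parabolic subgroups is parabolic. Hence each subset of $W$ lies in a smallest parabolic subgroup, its *parabolic closure*.

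**(F2)** The centralizer of $r_S$ in $W$ is $C(r_S)=A_S\times\langle r_S\rangle\times B_S$, where $A_S=\langle r_T:T\subsetneq S\rangle$ and $B_S=\langle r_T:T\supsetneq S\rangle$. These are the groups (2.2) for $|S|$ and $N-|S|$ particles. They act properly and cocompactly on contractible manifolds of dimensions $|S|-1$ and $N-|S|-1$.

**(F3)** Pairwise commuting reflections are walls of a common chamber.

**(F4)** The *carrier* of $h$, the set of chambers having $h$ as a wall, is convex in the Cayley graph of $W$. It lies on one side of a wall $k$ exactly when $k$ and $h$ do not commute. Disjoint convex sets are separated by a wall, and finitely many pairwise intersecting convex sets have a common chamber.

**Remark 2.** A theorem of Borel [B] (see also [CR]) concerns closed aspherical manifolds whose fundamental group $\pi$ has trivial center. It says that a compact Lie group acting effectively on such a manifold is finite and injects into $\operatorname{Out}\pi$.

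## 3. Behaviors of walls

In this section $N\ge4$. Write $h\le h'$ if $h$ and $h'$ commute and the level of $h$ is at most that of $h'$. By (F3), distinct commuting walls have different levels. If $h<r_S<h'$, then $h\in A_S$ and $h'\in B_S$, so $h<h'$. Thus $\le$ is a partial order, in which two walls are comparable exactly when they commute.

Call a set $X$ of at least two labels *irreducible* if the graph joining its incomparable members is connected. Put $U=\bigcap_{S\in X}S$ and $V=\bigcup_{S\in X}S$. Then $U\subsetneq S\subsetneq V$ for all $S\in X$, and
$$T\text{ is comparable with every member of }X\ \Longrightarrow\ T\subset U\ \text{ or }\ T\supset V. \tag{3.1}$$
Indeed, if $T\subset S$ and $S'\in X$ is incomparable with $S$, then $S'\subset T$ is impossible, so $T\subset S'$.

**Lemma 3.1.** *Let $h,h'$ be noncommuting reflections. After conjugating in $W$, there are subsets $U,V$ of $[N]$ such that the types of $h$ and $h'$ lie strictly between $U$ and $V$, and*
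$$C(h)\cap C(h')\subset\langle r_T:T\subset U\rangle\times\langle r_T:T\supset V\rangle .$$

*Proof.* Conjugate so that the parabolic closure of $\{h,h'\}$ is $W_X$. This group is a direct product over the components of the incomparability graph on $X$. Noncommuting reflections lie in the same factor, so $X$ is irreducible. It contains the types of $h$ and $h'$.

The group $C(h)\cap C(h')$ is parabolic, so it is generated by reflections $k$. For each of them, the parabolic subgroup $C(k)$ contains $h$ and $h'$, and hence $W_X$. Thus $k\in\bigcap_{S\in X}C(r_S)$, and (3.1) gives the claim. ∎

For inner walls $h,h'$ it follows that
$$\operatorname{vcd}\big(C(h)\cap C(h')\big)\ \begin{cases}=N-2&\text{if }h=h',\\ =N-3&\text{if }h\ne h'\text{ commute},\\ \le N-4&\text{otherwise.}\end{cases} \tag{3.2}$$
The first case is (F2). In the second, take $h=r_S$ and $h'=r_T$ with $S\subsetneq T$. The intersection is virtually the product of the groups (2.2) for $|S|$, $|T|-|S|$ and $N-|T|$ particles. In the third case, if $h$ has type $S$, the two factors in Lemma 3.1 have vcd at most $|S|-2$ and $N-|S|-2$.

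**Lemma 3.2.** *(a) Suppose $a<b$ and $a<b'$, where $b\neq b'$ both have level one more than $a$. If $k\le b$ and $k\le b'$, then $k\le a$.*

*(b) Suppose $a>b$ and $a>b'$, where $b\ne b'$ both have level one less than $a$. If $k\ge b$ and $k\ge b'$, then $k\ge a$.*

*Proof.* (a) Let $a$ have level $p$. Apply Lemma 3.1 to $b,b'$, so that $|U|\le p$ and $|V|\ge p+2$. The reflections $a$ and $k$ have levels at most $p+1$, so they lie in the first factor. Hence $|U|=p$ and $a$ has type $U$. Since $r_U$ is central in this factor, $a=r_U$ and $k\le a$. Part (b) follows by applying $\iota$. ∎

**Lemma 3.3.** *If $J\subset G$ is a direct product of two infinite groups, then a finite index subgroup of $J$ lies in $C(h)$ for some inner wall $h$.*

*Proof.* Intersect both factors with $[W,W]$, which has finite index in $G$. Then conjugate so that the parabolic closure of $J$ is $W_X$. No $S\in X$ is comparable with all members of $X$, since otherwise
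$$J\subset[W,W]\cap W_X=[W_X,W_X]\subset W_{X\setminus\{S\}}.$$
So every component of the incomparability graph on $X$ is irreducible.

Minasyan and Osin [MO, Theorem 2.12] proved that, for irreducible $X$, a subgroup of $W_X$ lying in no proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic. Neither kind of group is a product of two infinite groups [O, Section 7]. Hence there are at least two components $X_1,X_2$.

By (3.1) we can number them so that the union $S$ of the members of $X_1$ lies in the intersection of the members of $X_2$. Then $S$ is inner. Again by (3.1), it is comparable with every member of $X$. Therefore $W_X\subset C(r_S)$. ∎

**Lemma 3.4.** *An element $x\in G$ that centralizes a finite index subgroup of $\langle r_1,\dots,r_N\rangle$ is trivial.*

*Proof.* The element $x$ commutes with a nontrivial power of $r_ir_j$, so it normalizes the parabolic closure $\langle r_i,r_j\rangle$ of that power. Intersecting two such groups shows that $x\cdot r_i=r_i$ for all $i$. Write $x=wd$ with $w\in W$ and $d\in D$. Comparing types gives $d=1$, and then $w\in\bigcap_iC(r_i)=1$. ∎

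The next proposition recognizes a chamber from the crossing pattern of its inner walls.

**Proposition 3.1.** *Let $N\ge5$. Let $\psi$ be an injective, order-preserving map from inner labels to walls, such that $\psi(S)$ has level $|S|$. Then there is a unique $x\in G$ with $\psi(S)=x\cdot r_S$ for all inner $S$.*

*Proof.* We first show that no wall $k$ separates the carriers of two of the $\psi(S)$. Fix $k$, and call $S$ *free* if $\psi(S)$ is incomparable with $k$. The carrier of $\psi(S)$ then lies on one side of $k$, which we call the side of $S$. Nested free labels have the same side, by (F3). We prove in three steps that all free labels have the same side. Pairs and triples are inner because $N\ge5$; we write them as $ij$ and $ijl$.

(i) *Every free label $S$ contains a free pair.* No pair $Q\subset S$ has $k\le\psi(Q)$, since that would give $k\le\psi(S)$. So if no pair in $S$ is free, then $\psi(Q)\le k$ for all of them. Lemma 3.2(b) and induction on $|T|$ give $\psi(T)\le k$ for all inner $T\subset S$. This is false for $T=S$.

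(ii) *Free pairs $ij$ and $il$ have the same side.* This is clear if $ijl$ is free. Otherwise $k<\psi(ijl)$, because $k\ge\psi(ijl)$ would give $k>\psi(ij)$. So $k$ has level at most $2$.

Choose $m\notin\{i,j,l\}$. If $ijm$ were not free, then $k<\psi(ijm)$, and Lemma 3.2(a) would give $k\le\psi(ij)$. Hence $ijm$ is free, and so is $ilm$ for the same reason. The pair $im$ is free too, since otherwise $k\le\psi(im)<\psi(ijm)$. The sequence of free labels
$$ij\subset ijm\supset im\subset ilm\supset il$$
proves the claim.

(iii) *Disjoint free pairs $ij$ and $lm$ have the same side.* By (ii), it suffices to show that one of $il$, $im$, $jl$ is free. Suppose none is. If $k$ has level $1$, it lies below $\psi(il)$ and $\psi(im)$, hence below $\psi(ijl)$ and $\psi(ijm)$. Lemma 3.2(a) then gives $k\le\psi(ij)$. If $k$ has level at least $2$, then $k\ge\psi(il)$ and $k\ge\psi(jl)$. Lemma 3.2(b) then gives $k\ge\psi(ijl)>\psi(ij)$. Both conclusions contradict the freeness of $ij$.

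By (F4), the carriers of the $\psi(S)$ therefore have a common chamber $wP$. Thus $\psi(S)=w\cdot r_{\sigma(S)}$, where $\sigma$ is a bijection of the inner labels preserving size and inclusion.

Two distinct pairs intersect exactly when they lie in a common triple. Since $N-1\ge4$, a family of $N-1$ mutually intersecting pairs consists of all pairs through one point. So $\sigma$ acts on pairs, and hence on all inner labels, as a permutation of $[N]$. Take $x=w\sigma$.

For uniqueness, suppose $wd$ fixes $r_S$ for every inner $S$. Then $d$ fixes every pair, so $d=1$. No label is comparable with all pairs, so $w=1$ by (F1) and (F2). ∎

The last paragraph also shows that a chamber is determined by its inner walls.

## 4. Symmetries of indefinite Toda lattices

The main result is the following.

**Proposition 4.1.** *For $N\ge4$, conjugation gives an isomorphism $G\to\operatorname{Aut}\pi_1(M_N)$. Consequently:*

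*(a) Every self homotopy equivalence of $M_N$ is homotopic to exactly one of the $2^NN!$ diffeomorphisms in $((\mathbb Z_2)^{N-1}\rtimes S_N)\times\mathbb Z_2$.*

*(b) Every compact Lie group acting effectively on $M_N$ is isomorphic to a subgroup of this group.*

By Lemma 3.4, the map is injective and $\Gamma_N$ has trivial center. Once surjectivity is known, (a) follows from asphericity and (b) from Remark 2. We look at small $N$ before the general case.

The manifold $M_2$ is a circle, and $M_3$ is a connected sum of two Klein bottles [KY]. The first has a circle action and the second has an infinite mapping class group. So the proposition fails for both.

**The case $N=4$.** Here $P$ is a truncated octahedron, and the inner walls contain its six squares. They are pairwise disjoint, and they cut $\Sigma$ into pieces whose adjacency graph is a tree. The piece containing $P$ has stabilizer $W_0=\langle r_S:|S|=1,3\rangle$ in $W$. Since $\mu(W_0)=\mu(W)$, the group $\Gamma_4$ is transitive on the pieces.

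Removing the squares from $P$ leaves a regular ideal octahedron of $\mathbb H^3$ (compare [E]). So the piece is $\mathbb H^3$, tiled by such octahedra. The symmetry group $G_0=W_0\rtimes D$ of this tiling is $PGL_2(\mathbb Z[i])$ extended by complex conjugation. Put $\Gamma_0=\Gamma_4\cap W_0$. By (2.3),
$$\Gamma_4\cap C(r_{12})=\langle\, r_{12}r_1r_2,\ \ r_{12}r_{\{1,2,3\}}r_{\{1,2,4\}}\,\rangle\cong\mathbb Z^2. \tag{4.1}$$
Hence the inner walls project to tori.

Let $\varphi\in\operatorname{Aut}\Gamma_4$. It preserves the fundamental group $\Gamma^+$ of the orientation cover. In that cover the tori are incompressible and their complement is hyperbolic, so they form the JSJ decomposition. Every homotopy equivalence of a closed orientable Haken manifold is homotopic to a homeomorphism, and the JSJ tori are unique up to isotopy (see [AFW]). Thus $\varphi$ sends $\Gamma^+\cap W_0$ to the stabilizer in $\Gamma^+$ of a piece.

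The group $\Gamma^+\cap W_0$ fixes only one vertex of the tree, so its normalizer in $\Gamma_4$ is $\Gamma_0$. After composing with an inner automorphism, we may therefore assume $\varphi(\Gamma_0)=\Gamma_0$. By Mostow–Prasad rigidity [AFW], $\varphi|_{\Gamma_0}$ is conjugation by an isometry $x$ of $\mathbb H^3$.

We claim that $x\in G_0$. The group $G_0$ normalizes $\Gamma_0$ and is transitive on the Ford horoballs. So the cusp neighborhoods they define in $\mathbb H^3/\Gamma_0$ have equal volumes. A horoball neighborhood of a given cusp is determined by its volume, so $x$ permutes the Ford horoballs. After multiplication by an element of $G_0$, it fixes the horoball at $\infty$. It then acts on $\mathbb C$ as a Euclidean isometry preserving $\mathbb Z[i]$, the set of base points of the horoballs tangent to that one. All such isometries lie in $G_0$.

Composing $\varphi$ with conjugation by $x^{-1}$, we may assume that $\varphi$ is the identity on $\Gamma_0$. Let $h$ be a wall bounding the piece, and put $K=\Gamma_4\cap C(h)\cong\mathbb Z^2$. The abelian group $\varphi(K)$ contains the finite index subgroup $K\cap W_0$ of $K$. For $y\in\varphi(K)$, this subgroup lies in $C(h)\cap C(y\cdot h)$, so $y\cdot h=h$ by (3.2). Thus $\varphi(K)\subset K$, and $\varphi$ is the identity on $K$ because roots in $\mathbb Z^2$ are unique.

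By (4.1), $K$ contains an element exchanging the two sides of $h$. So $\Gamma_0$ and these groups $K$ generate $\Gamma_4$, and $\varphi$ is the identity. This proves Proposition 4.1 for $N=4$.

**The general case.** From now on $N\ge5$. On a wall of level $2$ or $N-2$, a two-particle system splits off, and its iso-spectral manifold is a circle. We need the translations along the universal cover of this circle. For $h=r_{12}$, put
$$E=\langle r_1,(12)\rangle,\qquad t=r_1\,(12),\qquad Z_h=\langle t\rangle . \tag{4.2}$$
Then $t^2=r_1r_2$, the group $E$ is infinite dihedral, and $Z_h$ is its translation subgroup.

The stabilizer of $h$ in $G$ is $C(h)\rtimes(S_2\times S_{N-2})$, and it normalizes $Z_h$. So $Z_{x\cdot h}=xZ_hx^{-1}$ defines an infinite cyclic group for each wall of level $2$ or $N-2$. For all other walls put $Z_h=1$.

If $h\ne k$ commute, then $Z_h$ and $Z_k$ commute and intersect trivially. Indeed, the only nontrivial case is conjugate to $h=r_{12}$, $k=r_{[N]\setminus\{3,4\}}$. There the generators are $r_1(12)$ and $r_{[N]\setminus\{3\}}(34)$, which generate $\mathbb Z^2$.

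**Definition.** A *twist* is a function $c\mapsto g_c\in G$ on chambers with the following property. If adjacent chambers $c,c'$ are separated by a wall $h$, then $g_c^{-1}g_{c'}$ lies in $Z_h$ and depends only on the half-space $H$ bounded by $h$ that contains $c$. We call this element the *jump* $\delta(H)$.

**Proposition 4.2.** *Let $N\ge5$, and let $\varphi:\Gamma\to\Gamma'$ be an isomorphism between finite index subgroups of $G$. There is a unique twist such that*
$$\varphi(\gamma)=g_{\gamma c}\,\gamma\,g_c^{-1}\qquad\text{for all }\gamma\in\Gamma\text{ and all chambers }c. \tag{4.3}$$
*It is also the only function that satisfies (4.3) and is constant across walls of level $1$.*

*Proof.* We begin with uniqueness. Let $c=wP$ and $\gamma\in\Gamma\cap w\langle r_1,\dots,r_N\rangle w^{-1}$. Then $\gamma c$ is reached from $c$ by crossing walls of level $1$, so $\varphi(\gamma)=g_c\gamma g_c^{-1}$. By Lemma 3.4 this determines $g_c$. Existence takes four steps.

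(1) *The action on inner walls.* The map $J\mapsto\varphi(J\cap\Gamma)$ permutes the commensurability classes of subgroups of $G$. It preserves virtual inclusion, intersections and vcd. By Lemma 3.3 and (3.2), the classes of the $C(h)$ with $h$ inner are distinct, and they are exactly the maximal classes represented by a product of two infinite groups. So there is a permutation $\theta$ of the inner walls such that $\varphi(\Gamma\cap C(h))$ is commensurable with $C(\theta h)$. It satisfies
$$\theta(\gamma\cdot h)=\varphi(\gamma)\cdot\theta h. \tag{4.4}$$
By (3.2), both $\theta$ and $\theta^{-1}$ preserve comparability.

Fix an inner wall $y$. The inner walls below $y$, if there are any, form a connected graph under incomparability. This is because distinct walls of equal level are incomparable, and any two different levels below $y$ contain an incomparable pair. The same holds above $y$. Every wall below $y$ is comparable with every wall above $y$. So comparability determines the partition into these two sets, and $\theta$ preserves the relation "$y$ lies between $x$ and $z$".

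Hence $\theta$ is increasing or decreasing on each maximal chain $h_2<\dots<h_{N-2}$ of inner walls. Chains with a common end behave alike, since $2\ne N-2$. The comparability graph on the walls of levels $2$ and $N-2$ is connected: this holds within each chamber, and adjacent chambers share a wall of level $2$. So $\theta$ either preserves all levels or replaces every level $p$ by $N-p$.

(2) *The elements $g_c$.* For $c=wP$, apply Proposition 3.1 to $S\mapsto\theta(w\cdot r_S)$, or to $S\mapsto\theta(w\iota\cdot r_S)$ if $\theta$ reverses levels. We obtain a unique $g_c\in G$ that agrees with $\theta$ on the inner walls of $c$. By (4.4), the elements $g_{\gamma c}\gamma$ and $\varphi(\gamma)g_c$ agree on these walls, which proves (4.3). Since a chamber is determined by its inner walls, the map $f(c)=g_cc$ is injective.

(3) *Adjacent chambers.* After conjugating $\Gamma$ in $G$, take $c=P$ and $c'=r_SP$, where $S=\{1,\dots,p\}$ and $p\le N/2$. Write $\delta=g_c^{-1}g_{c'}=wd$ with $w\in W$ and $d\in D$. The two chambers share the walls $r_T$ with $T$ inner and comparable with $S$. So $d$ fixes each such $T$, and $w$ lies in each such $C(r_T)$.

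If $p=1$, use the labels $T=\{1,j\}$. If $p\ge3$, use the pairs inside $S$ and the complements of the pairs outside $S$. In both cases $d=1$, and $S$ is the only label comparable with all these $T$. Hence $\delta\in\{1,r_S\}$. The value $r_S$ would give $f(c')=f(c)$, so $\delta=1$.

If $p=2$, use $T=\{1,2\}$ and $T=\{1,2,j\}$. These give $d\in\langle(12)\rangle$ and $w\in\langle r_1,r_2,r_{12}\rangle$, so $\delta\in E\times\langle r_{12}\rangle$. Suppose $\delta=er_{12}$ with $e\in E$. The chamber $ec$ is reached from $c$ by crossing walls of level $1$, so $g_{ec}=g_c$. Then $f(c')=g_cec=f(ec)$, although $c'\ne ec$. Therefore $\delta\in E$.

Now choose $1\ne\gamma\in\Gamma\cap\langle r_1r_2\rangle$. By the case $p=1$, we have $g_{\gamma c}=g_c$ and $g_{\gamma c'}=g_{c'}$. So (4.3) shows that $\delta$ commutes with $\gamma$. Hence $\delta\in\langle t\rangle$.

(4) *Constancy along a wall.* Any two chambers in the carrier of $h$, on the same side of $h$, are joined by steps $c\to kc$, where $k\ne h$ is a wall of $c$ commuting with $h$. Compute $g_c^{-1}g_{hkc}$ through $hc$ and through $kc$. This gives two factorizations of one element of $Z_h\times Z_k$. Their $Z_h$ components agree, so $g_c^{-1}g_{hc}=g_{kc}^{-1}g_{hkc}$. ∎

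Let $\overline H$ be the half-space opposite to $H$. From the definition and (4.3), the jumps satisfy
$$\delta(\overline H)=\delta(H)^{-1},\qquad \delta(\gamma H)=\gamma\,\delta(H)\,\gamma^{-1}\quad(\gamma\in\Gamma). \tag{4.5}$$

*Proof of Proposition 4.1 for $N\ge5$.* Let $g$ be the twist of an automorphism of $\Gamma_N$, and let $H$ be bounded by $r_{12}$. By (2.3), the element
$$\gamma=r_{12}r_1r_2 \tag{4.6}$$
lies in $\Gamma_N$. It exchanges $H$ and $\overline H$, and it commutes with $t$. So (4.5) gives $\delta(H)=\delta(H)^{-1}$, and hence $\delta(H)=1$.

The group $\Gamma_N$ is normal in $G$, and $G$ is transitive on the walls of levels $2$ and $N-2$. So the same argument applies to each of them. Thus $g$ is constant, and the automorphism is conjugation by an element of $G$. ∎

**Remark 3.** The element (4.6) is a product of three reflections, so it reverses the orientation of $\Sigma$. The sign rule behind the nonorientability found in [KY] is therefore also the source of the rigidity.

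## 5. Finite covers and small cover structures

We keep the assumption $N\ge5$. Let $\Gamma$ have finite index in $G$. Call a wall $h$ of level $2$ or $N-2$ *twistable* if each element of its stabilizer in $\Gamma$ exchanges the sides of $h$ exactly when it inverts $Z_h$.

**Proposition 5.1.** *The group $\operatorname{Out}\Gamma$ has a normal free abelian subgroup of finite index, whose rank is the number of $\Gamma$-orbits of twistable walls. It consists of the classes of automorphisms whose twists take values in $\Gamma$.*

*Proof.* Suppose that twists $g,g'$ induce endomorphisms $\varphi,\varphi'$ of $\Gamma$ through (4.3). Then
$$g''_c=g'_{g_cc}\,g_c \tag{5.1}$$
satisfies (4.3) for $\varphi'\varphi$.

Let $c\in H$ and $c'\in\overline H$ be adjacent. The chamber $\delta(H)c'$ is reached from $c'$ by crossing walls of level $1$ or $N-1$. So $g'$ has the same value at $g_{c'}c'$ as at $g_cc'$, and
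$$(g''_c)^{-1}g''_{c'}=g_c^{-1}\,\delta'(g_cH)\,g_c\,\delta(H). \tag{5.2}$$
In particular, $g''$ is constant across walls of level $1$. If $\varphi$ and $\varphi'$ are automorphisms, it is therefore the twist of $\varphi'\varphi$.

By (4.3) and (5.1), $\operatorname{Aut}\Gamma$ acts on the finite set $\Gamma\backslash G$ by $\Gamma x\mapsto\Gamma g_{xP}\,x$. The kernel $A$ of this action consists of the automorphisms with all $g_c\in\Gamma$. Let $\mathcal T$ be the group of all families $\delta(H)\in\Gamma\cap Z_h$ satisfying (4.5). It has one infinite cyclic summand for each orbit of twistable walls. By (4.5) and (5.2), taking jumps is a homomorphism $A\to\mathcal T$. Its kernel consists of the inner automorphisms.

To prove that it is onto, let $\delta\in\mathcal T$. Put $g_P=1$ and define $g_c$ by multiplying the jumps along a path of chambers. This respects the relations (2.2), because jumps of commuting walls commute. By (4.5), the element $g_{\gamma c}\gamma g_c^{-1}$ does not depend on $c$, so it defines an endomorphism of $\Gamma$. By (5.2), its compositions with the endomorphism defined by $\delta^{-1}$ are inner. Hence it is an automorphism. ∎

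These automorphisms are the algebraic form of Dehn twists along the circles of the two-particle subsystems. On $M_N$ no wall is twistable. On Tomei's manifold the situation is the opposite.

**Proposition 5.2.** *For $N\ge5$ we have $\operatorname{Out}\pi_1(T_N)\cong\mathbb Z^{N(N-1)}\rtimes(G/\Gamma_T)$, which is (1.4).*

*Proof.* Let $g$ be the twist of an automorphism of $\Gamma_T$. By (4.3), the class of $g_c$ in $G/\Gamma_T$ depends only on the $\Gamma_T$-orbit of $c$.

The neighbors $wr_{ij}P$ of a chamber $wP$ all lie in one orbit. So the jumps from $wP$ to these neighbors all have the same image in $D=G/W$. For the pair $ij$ this image is $1$ or $(ij)$, so it must be $1$. Each jump is therefore conjugate to a power of $r_ir_j$, and lies in $\Gamma_T$. The same holds at level $N-2$.

Thus the class of $g_c$ in $G/\Gamma_T$ is constant. By (5.1), it defines a homomorphism $\operatorname{Out}\Gamma_T\to G/\Gamma_T$. This is split by conjugation, and its kernel is the free abelian group of Proposition 5.1.

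It remains to count orbits. Since $\mu_T(C(r_S))=\mu_T(W)$, there is one orbit of walls of each type. An element of $\Gamma_T\cap C(r_{12})$ has trivial component in $\langle r_{12}\rangle$, and its component in $\langle r_1,r_2\rangle$ has even length. So it preserves the sides of $r_{12}$ and commutes with $t$. By symmetry, all $2\binom N2$ orbits of levels $2$ and $N-2$ are twistable. ∎

Finally, we show that the small cover structure of $M_N$ is unique.

**Proposition 5.3.** *Let $N\ge5$, and let $M'$ be a small cover over any simple polytope $P'$. If $M'$ is homotopy equivalent to $M_N$, then there is a combinatorial equivalence $P'\cong P$ under which the characteristic function of $M'$ is $\mu$, up to a change of basis of $(\mathbb Z_2)^{N-1}$.*

*Proof.* The polytope $P'$ has dimension $N-1$. Since $M'$ is aspherical, the nerve of $P'$ is a flag complex [DJS]. Its right-angled Coxeter group $W'$ contains $\pi_1(M')\cong\Gamma_N$ as a normal subgroup with quotient $(\mathbb Z_2)^{N-1}$ [DJ].

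The centralizer of $\Gamma_N$ in $W'$ is a finite normal subgroup. It is trivial, because no vertex of a flag sphere is adjacent to all the others. So Proposition 4.1 gives inclusions $\Gamma_N\subset W'\subset G$.

Let $s$ be a Coxeter generator of $W'$. Its centralizer has vcd $N-2$ and acts properly on the fixed set of $s$ in $\Sigma$. That set is contractible, since $\Sigma$ has a $G$-invariant CAT(0) metric [D2]. It therefore has dimension at least $N-2$. Looking at a generic fixed point, we see that $s$ is either a reflection of $W$ or a $W$-conjugate of an element of $D$ fixing a hyperplane of $P$. For $N\ge5$, the only such elements of $D$ are the transpositions.

Suppose that some generator is of the second kind, say with transposition $(12)$. The image $\Delta$ of $W'$ in $D$ is abelian, so it is generated by disjoint transpositions. If a generator is a reflection of type $S$, then $\mu(r_S)$ is fixed by $(12)$, because $W'/\Gamma_N$ is abelian. Hence $S$ contains both or neither of $1,2$.

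Define $\chi:W\rtimes\Delta\to\mathbb Z_2$ to be zero on $\Delta$, with $\chi(r_S)=1$ exactly when $S$ is in the $\Delta$-orbit of $\{1,3\}$. Every label in this orbit contains exactly one of $1,2$. So $\chi$ vanishes on every generator of $W'$. But $r_{13}r_1r_3\in\Gamma_N\subset W'$ has $\chi=1$, a contradiction.

Hence $W'\subset W$, and comparing indices over $\Gamma_N$ gives $W'=W$. Charney and Davis [CD] proved that if a Coxeter group acts effectively, properly and cocompactly on a contractible manifold, then any two of its Coxeter generating sets are conjugate. So the flag nerves of $P'$ and $P$ are isomorphic. Under this isomorphism, both characteristic functions are given by the quotient map $W\to W/\Gamma_N$. ∎
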